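\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sC}{\mathsf{C}}
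\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\title{Monodromy of orthosymplectic Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any parity sequence, we identify the RTT orthosymplectic super Yangian with a completed RTT quantum loop superalgebra by means of a difference equation. We then determine the monodromy of its trigonometric Casimir connection, in which the odd reflections appear as wall crossing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

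\subsection{Summary}
\

The Yangian $Y(\fg)$ and the quantum loop algebra $U_q(L\fg)$ of a simple Lie algebra $\fg$ come from rational and trigonometric solutions of the Yang-Baxter equation. It has long been expected that the second algebra is the \emph{monodromy} of the first. For the rational qKZ difference equations, this was predicted in~\cite{fr} and proved for $\mathfrak{sl}_2$ in~\cite{tv}. Gautam and Toledano Laredo identified completions of the two algebras in~\cite{gtl1}. They related the two categories of representations in~\cite{gtl2,gtl4}, using the abelian difference equations defined by the Cartan currents.

On the differential side, Toledano Laredo~\cite{tl} constructed the \emph{trigonometric Casimir connection}, a flat $Y(\fg)$-valued connection on the maximal torus. He conjectured that its monodromy is given by the quantum Weyl group of $U_q(L\fg)$. This was verified in~\cite{gtl3} for tensor products of evaluation modules of $Y(\mathfrak{sl}_2)$. We refer to~\cite{atl} for the rational Casimir connection, and to~\cite{o} for quiver varieties.

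\medskip
Much less is known for Lie superalgebras. The RTT orthosymplectic Yangians were introduced in~\cite{aacfr}. Frassek and Tsymbaliuk~\cite{ft} found their Drinfeld realizations for all parity sequences, and the classification of their finite-dimensional irreducible modules was recently completed in~\cite{hl}. These Yangians are degenerations of quantum loop superalgebras~\cite{lwz}. To our knowledge, a map in the opposite direction has only been constructed in super type $A$, see~\cite{s}, and no monodromy theorem for a super Yangian is available.

There are two difficulties. First, the maps of~\cite{gtl1,gtl2} are defined on Drinfeld generators, and the Drinfeld realizations of~\cite{ft} involve Serre relations of degree up to $7$. Second, an odd reflection does not act on $\fg$ or on its modules, so there is no quantum Weyl group to state a conjecture with. Indeed, the RTT Yangian does not depend on the parity sequence, while the trigonometric $R$-matrix does. Thus one Yangian faces a whole family of quantum loop superalgebras, which are related by the non-trivial isomorphisms of Yamane~\cite{y}.

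\medskip
In this paper, we show that this family, together with the reflections between its members, is the monodromy of the Yangian. Let $X=X^{\mathrm{rtt}}(\fosp(V))$ be the RTT extended Yangian with generator matrix $T(u)$. Let $\hbar$ be a formal parameter, $q=e^{\pi\ii\hbar}$, and let $y$ belong to the Cartan subalgebra $\fh$. We study the non-abelian difference equation
\begin{equation}\label{eq:intro}
 \psi(u+1)=e^{2\pi\ii y}\,T(u/\hbar)\,\psi(u)\,.
\end{equation}
If $\re y$ lies in an alcove $A$, it has two canonical solutions $\psi_\pm$. Its \emph{connection matrix} $L^A=\psi_+^{-1}\psi_-$ is a function of $x=e^{2\pi\ii u}$ and $y$. Each alcove determines a parity sequence.

\begin{ThmA}
For any parity sequence and its fundamental alcove $A$, a diagonal conjugate of $L^A$ satisfies the RLL relation with the trigonometric orthosymplectic $R$-matrix of this parity sequence. This gives an isomorphism from the completed RTT quantum loop superalgebra onto $X[[\hbar]]$. Up to conjugation, the Gauss decomposition of $L^A$ is given by explicit formulas in terms of that of $T(u)$.
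\end{ThmA}

\begin{ThmB}
The trigonometric Casimir connection of $X$ is flat, and each $L^A$ is horizontal. Across any wall of $A$, even or odd, $L^A$ changes by the algebraic reflection
\[
 \wt L(x)\ \longmapsto\ q^{-\Omega_0}\,\wt L(\infty)^{-1}\,\wt L(x)\,\wt L(0)^{-1}\,q^{\Omega_0}
\]
or by the opposite one. Here $\wt L$ is $L^A$ written in the grading attached to the wall, and $q^{\Omega_0}$ is the diagonal part of $\wt L(0)$. These rules determine the monodromy of the connection uniquely.
\end{ThmB}

The precise statements are Theorems~\ref{thm:iso},~\ref{thm:gauss},~\ref{thm:wall} and~\ref{thm:monodromy}. Proposition~\ref{prop:odd} gives the monodromy around an isotropic wall in closed form, and Corollary~\ref{cor:numerical} treats numerical values of $\hbar$. When $\fosp(V)$ is a Lie algebra, Theorem~B is an RTT form of the conjecture of~\cite{tl}. Its part concerning odd walls has no counterpart for Lie algebras. Our proofs use no Serre relations and no rank reduction.

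\medskip
Several ideas come from earlier work. Connection matrices go back to Birkhoff~\cite{b}. Etingof and Moura~\cite{em} used them to pass from trigonometric to elliptic $L$-operators, and an analogous functor for $Y(\mathfrak{sl}_n)$ was suggested in the introduction to~\cite{gtl2}. The compatibility of the Casimir connection with the qKZ equations is due to~\cite{tl} for Lie algebras. The formulas of Theorem~\ref{thm:gauss} are a matrix version of those of~\cite{gtl2}. Stokes matrices of \emph{differential} equations were shown to satisfy RLL relations in~\cite{x} and, for $\mathfrak{gl}(m|n)$, in~\cite{lwx}. Our reflections are twists by rank one $R$-matrices, as in~\cite{kt,os}.

We do not compare the two coproducts, and for numerical $\hbar$ we do not claim an equivalence of categories. Our reflections are defined in the RTT realization. Remark~\ref{rem:yamane} shows that they have the shape of Yamane's isomorphisms, but we do not compare the two generator by generator.

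\subsection{Outline}
\

The paper is arranged as follows.

\noindent
$\bullet$ In Section~\ref{sec:algebras}, we define the two algebras and the Casimir connection, and prove that the latter is flat.

\noindent
$\bullet$ In Section~\ref{sec:connection}, we construct the matrices $L^A$ and show that they are horizontal.

\noindent
$\bullet$ In Section~\ref{sec:RLL}, we compute $L^A$ in the vector representation, and establish the RLL relation and the isomorphism theorem.

\noindent
$\bullet$ In Section~\ref{sec:gauss}, we send $y$ to infinity and obtain the Gauss decomposition of $L^A$.

\noindent
$\bullet$ In Section~\ref{sec:monodromy}, we deduce the wall crossing formula and the monodromy theorem.

\section{RTT algebras and the Casimir connection}\label{sec:algebras}

In this section, we fix our notations, which follow~\cite[\S\S2--3]{ft}, and introduce the Casimir connection.

\subsection{Setup and notations}
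\

Let $V=\BC^{N|2m}$ with $N+2m\geq3$, and set
\[
 \fg=\fosp(V)\,,\qquad \sr=\lfloor N/2\rfloor+m\,,\qquad \kappa=N/2-m-1\,,\qquad i'=N+2m+1-i\,.
\]
Fix a homogeneous basis $v_1,\dots,v_{1'}$ of $V$ in which the bilinear form is anti-diagonal. The parities of $v_1,\dots,v_\sr$ form the \emph{parity sequence}, which is arbitrary. Put $p_i=(-1)^{|v_i|}$. The weights $\epsilon_i=-\epsilon_{i'}$ of the vectors $v_i$ are pairwise distinct. The invariant form $\frac12\mathrm{str}(ab)$ on $\fg$ gives $(\epsilon_i,\epsilon_j)=p_i\delta_{ij}$ for $i,j\leq\sr$. Let $\Delta_V=\{\epsilon_i-\epsilon_j\,|\,i\ne j\}$, and call $\epsilon_i-\epsilon_j$ positive if $i<j$. The set $\Delta_V$ contains all roots of $\fg$.

All tensor products are graded. Even elements $M$ of $\End V\otimes\mathcal A$, for a superalgebra $\mathcal A$, are viewed as matrices with the sign convention of~\cite[\S3.1]{ft}, so that they multiply in the usual way. We write $[M]_\beta$ for the component of weight $\beta$ in $\End V$. Thus $[M]_0$ is the diagonal part of $M$. The strictly upper-triangular part is denoted by $[M]_+$.

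Let $P$ be the super permutation of $V\otimes V$, and let $w_i=v_i\otimes v_{i'}$. The rank one operator $Q$ kills the nonzero weight spaces of $V\otimes V$ and satisfies $Qw_j=\sum_ip_j\theta_i\theta_jw_i$. Here $\theta_i=1$ and $\theta_{i'}=p_i$ for $i\leq i'$. We have $PQ=QP=Q$ and $Q^2=(2\kappa+2)Q$.

\subsection{RTT extended Yangian}
\

The $R$-matrix $R(u)=1-\frac Pu+\frac Q{u-\kappa}$ satisfies the Yang-Baxter equation and $R(u)R(-u)=1-u^{-2}$. The superalgebra $X$ is generated by the entries of $T(u)=1+\sum_{r\geq1}T^{(r)}u^{-r}$ subject to
\begin{equation}\label{eq:RTT}
 R_{12}(u-v)T_{1}(u)T_{2}(v)=T_{2}(v)T_{1}(u)R_{12}(u-v)\,.
\end{equation}
The assignment $T(u)\mapsto R(u)$ defines its vector representation $V$. The Yangian $Y\subset X$ consists of the elements fixed by all automorphisms $T(u)\mapsto f(u)T(u)$ with $f(u)\in1+u^{-1}\BC[[u^{-1}]]$. We use the following facts from~\cite[\S3]{ft}.

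\begin{enumerate}
\item[(F1)] There is an embedding $\fg\subset Y$ such that $\Omega:=-T^{(1)}$ is the Casimir tensor of $\fg$ plus a central scalar matrix. The series $T(u)$ commutes with $a\otimes1+1\otimes a$ for $a\in\fg$. (This embedding differs from that of~\cite{ft} by an automorphism of $\fg$.)
\item[(F2)] $X$ is the tensor product of its center and $Y$. Hence the center of $Y$ is $\BC$.
\item[(F3)] $X$ has a filtration whose associated graded algebra is the tensor product of $U(\fg[t])$ and a polynomial ring. Hence nonzero elements of $\fh$ are not zero divisors in $X$.
\end{enumerate}
We write $\Omega_\beta=[\Omega]_\beta$. In the vector representation, $\Omega$ becomes $P-Q$. We also set
\[
 \sT(u)=T(u/\hbar)\,,\qquad \sR(u)=R(u/\hbar)\,,\qquad \sT(u)=\sF(u)\sH(u)\sE(u)\,.
\]
The last formula is the Gauss decomposition into a lower unipotent, a diagonal, and an upper unipotent matrix. Up to rescaling $u$, their entries include the Drinfeld currents of~\cite{ft}.

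\subsection{Completed RTT quantum loop superalgebra}
\

Set $q=e^{\pi\ii\hbar}$ and $\sigma=q-q^{-1}$. Define $\rho=\mathrm{diag}(\rho_1,\dots,\rho_{1'})$ by $\rho_{i'}=-\rho_i$ and
\begin{equation}\label{eq:rho}
 2\rho_i-2\rho_{i+1}=p_i+p_{i+1}\quad(i<\sr)\,,\qquad
 2\rho_\sr=\begin{cases}p_\sr-1&\text{if $N$ is even}\\ p_\sr&\text{if $N$ is odd.}\end{cases}
\end{equation}
Put $Q_q=(q^{-\rho}\otimes1)Q(q^{\rho}\otimes1)$. The trigonometric orthosymplectic $R$-matrix of our parity sequence is
\begin{equation}\label{eq:trigR}
 \cR(x)=q^{\Omega_0}+\sigma[P-Q_q]_+-\frac{\sigma x}{x-1}\,P+\frac{\sigma x}{x-q^{2\kappa}}\,Q_q\,.
\end{equation}
Up to conventions, it is the $R$-matrix of~\cite{gm,ht}. We shall only use the formula~\eqref{eq:trigR}.

Consider the $\hbar$-adic completion of the free $\BC[[\hbar]]$-superalgebra on the entries of even matrices $\ell^{(r)}$, $r\geq1$. Over it, there is a unique series
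\begin{equation}\label{eq:Lshape}
 \cL(x)=\cL(\infty)+\sum_{r\geq1}\frac{\sigma^r\ell^{(r)}}{(x-1)^r}\,,\qquad \cL(\infty)\equiv1 \bmod\hbar\,,
\end{equation}
such that $\cL(0)$ is upper-triangular, $\cL(\infty)$ is lower-triangular, and their diagonal parts are mutually inverse. The \emph{completed RTT quantum loop superalgebra} $\widehat U$ is the largest separated quotient without $\hbar$-torsion in which
\begin{equation}\label{eq:RLL}
 \cR_{12}(x/x')\cL_1(x)\cL_2(x')=\cL_2(x')\cL_1(x)\cR_{12}(x/x')\,.
\end{equation}
The expansions of $\cL(x)$ at $x=0$ and $x=\infty$ satisfy the usual defining relations of the extended RTT quantum loop superalgebra. The form~\eqref{eq:Lshape} means that this algebra has been completed at $x=1$.

\subsection{Trigonometric Casimir connection}
\

For $h\in\fh$ and a root $\alpha$, define elements of $Y$ by
\[
 J(h)=-\tfrac12\,\mathrm{str}_V\Big(h\,\big(T^{(2)}-\tfrac12\Omega^2\big)\Big)\,,\qquad \sC_\alpha=\mathrm{mult}(\Omega_\alpha+\Omega_{-\alpha})\,.
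\]
In the second formula, $\Omega_{\pm\alpha}$ is viewed in $\fg\otimes\fg$ and $\mathrm{mult}$ is the product in $U(\fg)$. The element $J(h)$ lies in $Y$ because $T^{(2)}-\frac12\Omega^2$ is the $u^{-2}$-coefficient of $\log T(u)$ and $\mathrm{str}(h)=0$.

For $y\in\fh$, put $z^\beta=e^{2\pi\ii\beta(y)}$ and $D=e^{2\pi\ii y}\in\End V$. The \emph{trigonometric Casimir connection} is the system
\begin{equation}\label{eq:casimir}
 \partial_h\Psi=2\pi\ii\,\Theta_h\Psi\,,\qquad
 \Theta_h=\hbar J(h)+\frac\hbar4\sum_{\alpha>0}\alpha(h)\,\frac{1+z^\alpha}{1-z^\alpha}\,\sC_\alpha\,,
\end{equation}
where $\alpha$ runs over all positive roots, even and odd. It does not depend on the order of the basis. It is regular on $\fh^{\mathrm{reg}}=\{y\,|\,\beta(y)\notin\BZ\text{ for all }\beta\in\Delta_V\}$.

Since $\kappa Q-\frac12(P-Q)^2=-\frac12$, the element $J(h)$ acts on $V$ by zero. Hence the image $\Theta^V_h$ of $\Theta_h$ in the vector representation is diagonal, and~\eqref{eq:casimir} is solved there by
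\begin{equation}\label{eq:PsiV}
 \prod_{\alpha>0}\big(\sin\pi\alpha(y)\big)^{-\hbar\sC_\alpha/2}\,.
\end{equation}
Put $\Theta^\circ_h=\Theta^V_h\otimes1+1\otimes\Theta_h$ and
\[
 \Theta'_h(v)=v\,h\otimes1+\Theta_h^\circ+\hbar\sum_{\alpha}\alpha(h)\frac{z^\alpha}{1-z^\alpha}\,\Omega_\alpha\,,
\]
where the sum is now over all roots.

\begin{Lem}\label{lem:commute}
$\Theta'_h(v)$ commutes with $D\,\sT(v)$.
\end{Lem}

\begin{proof}
Consider the homomorphisms $\delta',\delta''\colon X\to\End V\otimes X[v]$ that send $T_1(u)$ to $T_{13}(u)R_{12}(u-v)$ and to $R_{12}(u-v)T_{13}(u)$, respectively. Here the third tensor factor is $X$. The relation~\eqref{eq:RTT} says that $T(v)\delta'(a)=\delta''(a)T(v)$ for all $a\in X$.

We compute the $u^{-2}$-coefficients of the logarithms of these two products, using $[\Omega_{12},\Omega_{13}]=-[\Omega_{12},\Omega_{23}]$ and $\frac12\mathrm{str}_1(h_1\Omega_{12})=h_2$. We find that $\delta'$ and $\delta''$ send $J(h)$ to
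\[
 v\,h\otimes1+1\otimes J(h)\mp\tfrac12\sum_\alpha\alpha(h)\Omega_\alpha\,,
\]
with the upper sign for $\delta'$. Both maps send $\sC_\alpha$ to $\sC_\alpha\otimes1+1\otimes\sC_\alpha+2(\Omega_\alpha+\Omega_{-\alpha})$.

Replace $v$ by $v/\hbar$. Then $\delta'(\Theta_h)=\Theta'_h(v)$, while $\delta''(\Theta_h)$ is the same expression with $\frac1{1-z^\alpha}$ in place of $\frac{z^\alpha}{1-z^\alpha}$. Thus $\delta''(\Theta_h)=D^{-1}\Theta'_h(v)D$, and the claim follows.
\end{proof}

\begin{Prop}
The connection~\eqref{eq:casimir} is flat.
\end{Prop}

\begin{proof}
As $\partial_h\Theta_{h'}=\partial_{h'}\Theta_h$, we must show that $\mathcal K=[\Theta_h,\Theta_{h'}]$ vanishes. Let $\mathcal K'=[\Theta'_h(v),\Theta'_{h'}(v)]$. Its terms linear in $v$ cancel, so it does not depend on $v$. By Lemma~\ref{lem:commute}, it commutes with $D\,\sT(v)$ for all $v$, hence with both $D$ and $\sT(v)$.

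For $y\in\fh^{\mathrm{reg}}$ the eigenvalues of $D$ are distinct, so $\mathcal K'$ is diagonal. Therefore
\[
 \mathcal K'=[\mathcal K']_0=1\otimes\mathcal K-\hbar^2\sum_\alpha\frac{\alpha(h)\alpha(h')}{(1-z^\alpha)(1-z^{-\alpha})}\,[\Omega_\alpha,\Omega_{-\alpha}]=1\otimes\mathcal K\,,
\]
since the terms for $\alpha$ and $-\alpha$ cancel. So $\mathcal K\in Y[\hbar]$ is central, and it is a scalar by (F2). The counit $T(u)\mapsto1$ shows that this scalar is zero.
\end{proof}

\section{Connection matrices}\label{sec:connection}

In this section, we solve the equation~\eqref{eq:intro} and study how its connection matrix depends on $y$.

\subsection{Alcoves and periodic functions}
\

From now on, a \emph{function} is a power series in $\hbar$ each of whose coefficients takes values in a finite-dimensional space. Holomorphy, rationality, limits and estimates are understood coefficient by coefficient. We write $\tO(f)$ for a bound $O(f)$ multiplied by a power of the logarithm of the large variable. This power may depend on the coefficient. We use principal branches, and we put $x=e^{2\pi\ii u}$ and $x^y=e^{2\pi\ii uy}\in\End V$.

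An \emph{alcove} $A$ is a connected component of the real part of $\fh^{\mathrm{reg}}$. Its \emph{tube} is $\cT_A=\{y\in\fh\,|\,\re y\in A\}$. The \emph{fundamental alcove} is
\[
 A_0=\big\{\tfrac12>\epsilon_1(y)>\dots>\epsilon_\sr(y)>0\big\}\,.
\]
Let $\Gamma=\{\lambda\in\fh\,|\,\epsilon_i(\lambda)\in\BZ\text{ for all }i\}$. Every alcove is a $\Gamma$-translate of the fundamental alcove for a unique reordering of the basis that commutes with $i\mapsto i'$. All parity sequences arise in this way.

Let $n_\beta$ be the integer part of $\beta(y)$ for $y\in A$. Let $\cP_A$ be the space of matrices $M$ with $[M]_0=0$ such that each $x^{n_\beta}[M]_\beta$ is a polynomial in $(x-1)^{-1}$ without constant term. Every off-diagonal principal part at $u=0$ is attained by exactly one element of $\cP_A$.

\begin{Lem}\label{lem:liouville}
Let $y\in\cT_A$, and let $Z(u)$ be a $1$-periodic meromorphic matrix with poles only in $\BZ$. Assume that $x^yZx^{-y}=\tO(1)$ as $u\to\infty$ in a vertical strip of width $1$. Then $[Z]_0$ is a polynomial in $(x-1)^{-1}$, and $Z-[Z]_0\in\cP_A$. If $Z$ is entire, then it is constant and diagonal.
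\end{Lem}

\begin{proof}
In the strip, $|x|^{\re\beta(y)}[Z]_\beta=\tO(1)$. For $\beta\ne0$ we have $0<\re\beta(y)-n_\beta<1$. So $x^{n_\beta}[Z]_\beta$ is regular at $x=0$ and vanishes at $x=\infty$. Likewise, $[Z]_0$ is regular at both points.
\end{proof}

\subsection{Canonical solutions}
\

\begin{Lem}\label{lem:scalar}
Let $\eta(u)$ be holomorphic and $O(u^{-1})$ for $\re u\geq c>0$. Assume either that $\re b\notin\BZ$, or that $b=0$ and $\eta=O(u^{-2})$. Then the equation
\[
 e^{-2\pi\ii b}f(u+1)-f(u)=\eta(u)
\]
has a solution that is holomorphic and $O(u^{-1})$ on each half-plane $\re u\geq c+\varepsilon$, $\varepsilon>0$. In the first case, it is holomorphic in $b$, with locally uniform estimates.
\end{Lem}

\begin{proof}
For $b=0$, take $f(u)=-\sum_{n\geq0}\eta(u+n)$. Otherwise, we may assume that $0<\re b<1$. Take
\[
 f(u)=\int_{-\delta-\ii\infty}^{-\delta+\ii\infty}\frac{e^{-2\pi\ii bw}}{1-e^{-2\pi\ii w}}\,\eta(u+w)\,dw\,,\qquad 0<\delta<\min(1,\varepsilon)\,.
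\]
The kernel decays exponentially, which gives the estimates. The left-hand side of the equation is the difference of the integrals over $\re w=1-\delta$ and $\re w=-\delta$. It equals $\eta(u)$ by the residue theorem.
\end{proof}

Let $S(u)\equiv1\bmod\hbar$ be a rational matrix over a superalgebra, with $S(u)=1-\hbar\,\omega u^{-1}+O(u^{-2})$. Put $\omega_0=[\omega]_0$.

\begin{Prop}\label{prop:canonical}
For $y\in\cT_A$, the equation $\psi(u+1)=DS(u)\psi(u)$ has unique meromorphic solutions
\[
 \psi_\pm(u)=\phi_\pm(u)\,x^y\,(\pm u)^{-\hbar\omega_0}\,,\qquad\phi_\pm\equiv1\bmod\hbar\,,
\]
such that $\phi_\pm$ is holomorphic and equal to $1+O(u^{-1})$ on a half-plane $\pm\re u\geq c$. They depend holomorphically on $y$. The same estimate holds for large $|u|$ on any half-plane $\pm\re u\geq c'$.
\end{Prop}

\begin{proof}
The equation for $\phi=\phi_\pm$ reads
\begin{equation}\label{eq:phi}
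 D^{-1}\phi(u+1)D-\phi(u)=S(u)\phi(u)(1+u^{-1})^{\hbar\omega_0}-\phi(u)\,.
\end{equation}
In each order in $\hbar$, the right-hand side involves only lower orders of $\phi$. If these satisfy the estimate, it is $O(u^{-1})$, and its diagonal part is $O(u^{-2})$. So $\phi_+$ is constructed inductively by applying Lemma~\ref{lem:scalar} to each $[\phi]_\beta$ with $b=\beta(y)$. The substitution $u\mapsto1-u$ reduces the case of $\phi_-$ to the same lemma.

The difference equation continues $\psi_\pm$ meromorphically, and it extends the estimate by finitely many steps. The ratio of two solutions with the stated properties is entire and periodic. By Lemma~\ref{lem:liouville} it is constant, and the asymptotics show that it is $1$.
\end{proof}

We call the periodic function $\psi_+^{-1}\psi_-$ the \emph{connection matrix} of $S$. For $S=\sT$, we denote it by $L^A(x,y)$, or simply by $L(x)$. In this case $\psi_+$ is holomorphic for $\re u>0$, and $\psi_-$ is holomorphic for $\re u<1$. Thus
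\begin{equation}\label{eq:local}
 L(x)=\sfp(u)^{-1}\,\sT(u)\,\psi_-(u)\,,\qquad\text{where}\quad\sfp(u)=D^{-1}\psi_+(u+1)\,,
\end{equation}
and the two outer factors are holomorphic for $|\re u|<1$. Both are congruent to $x^y$ modulo $\hbar$.

As $\im u\to\pm\infty$ in a strip, we have $x^yLx^{-y}=q^{\pm\Omega_0}+\tO(u^{-1})$. So Lemma~\ref{lem:liouville} gives
\begin{equation}\label{eq:growth}
 L^A-[L^A]_0\in\cP_A\,,\qquad [L^A]_0\big|_{x=0}=q^{\Omega_0}\,,\qquad [L^A]_0\big|_{x=\infty}=q^{-\Omega_0}\,.
\end{equation}
For $A=A_0$, we have $n_\beta=0$ if $\beta>0$ and $n_\beta=-1$ if $\beta<0$. Hence $L(0)$ is upper-triangular and $L(\infty)$ is lower-triangular. Finally, uniqueness implies that $L^A$ commutes with the diagonal action of $\fh$, and that
\begin{equation}\label{eq:translation}
 L^{A+\lambda}(x,y+\lambda)=x^{-\lambda}L^A(x,y)\,x^\lambda\qquad\text{for }\lambda\in\Gamma\,.
\end{equation}

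\subsection{Isomonodromy}
\

\begin{Prop}\label{prop:horizontal}
The matrix $L^A$ is horizontal on $\cT_A$, that is, $\partial_hL^A=2\pi\ii\,[\Theta_h^\circ,L^A]$.
\end{Prop}

\begin{proof}
We have $\partial_hD=2\pi\ii\,hD$ and $\Theta'_h(u+1)=\Theta'_h(u)+h\otimes1$. So by Lemma~\ref{lem:commute}, the operator $\frac1{2\pi\ii}\partial_h-\Theta'_h(u)$ preserves the solutions of~\eqref{eq:intro}. Therefore
\[
 Z_\pm=\psi_\pm^{-1}\Big(\tfrac1{2\pi\ii}\partial_h-\Theta'_h(u)\Big)\psi_\pm
\]
is periodic and entire. Conjugating $Z_\pm$ by $x^y(\pm u)^{-\hbar\Omega_0}$, we obtain
\[
 \phi_\pm^{-1}\Big(\tfrac1{2\pi\ii}\partial_h\phi_\pm-u[h,\phi_\pm]-\Theta'_h(0)\phi_\pm\Big)\,.
\]
This expression is bounded. As $[h,\phi_\pm]$ is off-diagonal and $O(u^{-1})$, its diagonal part is $-\Theta_h^\circ+O(u^{-1})$. Since $\Theta^\circ_h$ commutes with $\Omega_0$, Lemma~\ref{lem:liouville} gives $Z_\pm=-\Theta_h^\circ$. Thus $\partial_h\psi_\pm=2\pi\ii(\Theta'_h\psi_\pm-\psi_\pm\Theta_h^\circ)$, and the claim follows.
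\end{proof}

\section{The RLL relation}\label{sec:RLL}

In this section, we prove the first two assertions of Theorem~A. We denote by $L^V$ the image of $L$ in the vector representation, that is, the connection matrix of $\sR$.

\subsection{Vector representation}
\

\begin{Prop}\label{prop:vector}
For $y\in\cT_{A_0}$, there is a diagonal matrix $\sk\in\End V[[\hbar]]$ with $\sk\equiv1\bmod\hbar$ such that
\[
 L^V(x)=(\sk\otimes\sk)\,\cR(x)\,(\sk\otimes\sk)^{-1}\,.
\]
\end{Prop}

\begin{proof}
\emph{Step 1: unitarity.} Let $\gamma(u)=\prod_{n\geq1}\big(1-\hbar^2(u-n)^{-2}\big)$, so that $2\pi\ii\hbar\,\gamma(0)=\sigma$. We claim that
\[
 \psi_-(u)=\gamma(u)\,P\,\sfp(-u)\,P\,(x^y\otimes x^y)\,.
\]
Indeed, $\sfp(u)=\sR(u)D_1\sfp(u-1)$ and $\sR(u)\sR(-u)=1-\hbar^2u^{-2}$ give
\[
 \gamma(u+1)\,\sfp(-u-1)=D_1^{-1}\sR(u)\gamma(u)\,\sfp(-u)\,.
\]
Since $\sR$ commutes with $P$, and all the matrices commute with $x^y\otimes x^y$, the right-hand side of the claim solves the difference equation. It also has the asymptotics of $\psi_-$, so the claim follows from uniqueness.

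Put $\check L=L^VP$. By~\eqref{eq:local},
\begin{equation}\label{eq:checkL}
 \check L(x)=\gamma(u)\,\sfp(u)^{-1}\,\sR(u)P\,\sfp(-u)\,(x^y\otimes x^y)\,.
\end{equation}
Hence $\check L(x)\check L(x^{-1})=\gamma(u)\gamma(-u)(1-\hbar^2u^{-2})$. Letting $\im u\to\infty$, we get $\check L(0)\check L(\infty)=1$.

\emph{Step 2: poles.} Define $\sQ$ by $\gamma(0)\sQ=\sfp(\hbar\kappa)^{-1}Q\,\psi_-(\hbar\kappa)$. It has rank one, is supported on the zero weight space, and is congruent to $Q$ modulo $\hbar$. By~\eqref{eq:local} and~\eqref{eq:checkL}, the principal part of $L^V$ at $u=0$ is $\hbar\gamma(0)\big(-\frac Pu+\frac{\sQ}{u-\hbar\kappa}\big)$. As $L^V$ is regular at $x=0$ and $x=\infty$, we obtain
\[
 L^V(x)=L^V(0)-\frac{\sigma x}{x-1}\,P+\frac{\sigma x}{x-q^{2\kappa}}\,\sQ\,.
\]
In particular, $L^V(0)-L^V(\infty)=\sigma(P-\sQ)$. The triangularity of these two matrices yields
\[
 L^V(0)=q^{\Omega_0}+\sigma[P-\sQ]_+\,,\qquad \sigma[P-\sQ]_0=q^{\Omega_0}-q^{-\Omega_0}\,.
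\]
The eigenvalues of $\Omega_0=[P-Q]_0$ are $0$ and $\pm1$. So the second equality means that $[\sQ]_0=[Q]_0$. Thus $\sQ w_j=\sum_ia_ib_jw_i$ with $a_ib_i=p_i$ and $a_i\equiv\theta_i\bmod\hbar$.

\emph{Step 3: the numbers $a_i$.} By Steps 1 and 2, $\check L(0)-\check L(0)^{-1}=\sigma(1-\sQ P)$. So $\check L(0)$ commutes with $\sQ P$, and $\sum_ia_iw_i$ is an eigenvector of $\check L(0)$, with some eigenvalue $\nu$. Put $t_i=p_ia_{i'}/a_i$. Then $t_it_{i'}=1$ and $t_i\equiv1\bmod\hbar$. The $w_i$-component of the eigenvector equation is
\[
 \nu=q^{-(\epsilon_i,\epsilon_i)}t_i+\sigma\,\delta_{i<i'}-\sigma\sum_{j>i}p_jt_j\,.
\]
We subtract consecutive equations. For $i<\sr$, this gives $t_i=q^{p_i+p_{i+1}}t_{i+1}$. For $i=\sr$ and odd $N$, it gives $t_\sr=q^{p_\sr}$. For $i=\sr$ and even $N$, it gives $q^{-p_\sr}t_\sr+\sigma=q^{p_\sr}t_\sr^{-1}$, whose only root congruent to $1$ is $q^{p_\sr-1}$. Hence $t_i=q^{2\rho_i}$ by~\eqref{eq:rho}.

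This means that $a_i=\theta_iq^{-\rho_i}s_i$ with $s_i=s_{i'}$. Choose $\sk$ with $\sk_i\sk_{i'}=s_i$. Then $\sQ=(\sk\otimes\sk)Q_q(\sk\otimes\sk)^{-1}$. As $\sk\otimes\sk$ commutes with $P$ and $\Omega_0$, this completes the proof.
\end{proof}

\subsection{Factorization}
\

We work in $\End V\otimes\End V\otimes X$ and put $x'=e^{2\pi\ii v}$. Let $\mathbb L_v(u)$ be the connection matrix of
\[
 S_v(u)=\sT_{13}(u)\,\sR_{12}(u-v)\,,
\]
viewed as a matrix in the first factor. Here $\omega_0=\Omega_0^{12}+\Omega_0^{13}$. We write $\psi_\pm^{23}(v)$ for the canonical solutions of~\eqref{eq:intro} placed in the last two factors.

\begin{Lem}\label{lem:factor}
For real $y\in A$, and for $u,v$ such that $u$, $v$, $u-v$ are not real, we have
\[
 \psi^{23}_+(v)^{-1}\,\mathbb L_v(u)\,\psi^{23}_+(v)=L^V_{12}(x/x')L_{13}(x)\,,\qquad
 \psi^{23}_-(v)^{-1}\,\mathbb L_v(u)\,\psi^{23}_-(v)=L_{13}(x)L^V_{12}(x/x')\,.
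\]
\end{Lem}

\begin{proof}
\emph{Step 1: periodicity.} Put $B=D_2\sT_{23}(v)$ and $G(u)=\sR_{12}(u-v-1)$. By~\eqref{eq:RTT} and $[D_1D_2,\sR_{12}]=0$,
\[
 B\,D_1S_v(u)\,B^{-1}=\sR_{12}(u-v)D_1\sT_{13}(u)=G(u+1)\,D_1S_{v+1}(u)\,G(u)^{-1}\,.
\]
The matrix $B$ commutes with $y_1$ and $\omega_0$, and $G(u)=1+O(u^{-1})$. So the uniqueness in Proposition~\ref{prop:canonical} gives $\mathbb L_{v+1}=B\,\mathbb L_vB^{-1}$. Hence both left-hand sides in the lemma are $1$-periodic in $v$. We may thus replace $v$ by $w=v+n$ and let $n\to\pm\infty$. We treat $n\to+\infty$.

\emph{Step 2: approximate solutions.} Let $\phi^R_\pm,\psi^R_\pm$ be the functions of Proposition~\ref{prop:canonical} for $\sR_{12}$, and let $\phi^T_\pm,\psi^T_\pm$ be those for $\sT_{13}$. For $t\in u+\BZ$ and signs $e,e'$, set
\[
 \Phi_{ee'}(t)=\phi^R_e(t-w)\,\phi^T_{e'}(t)\,e^{2\pi\ii ty_1}\,\big(e(t-w)\big)^{-\hbar\Omega_0^{12}}\,(e't)^{-\hbar\Omega_0^{13}}\,.
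\]
We use $\Phi_{--}$ for $t-u\leq0$, $\Phi_{-+}$ for $0\leq t-u\leq n$, and $\Phi_{++}$ for $t-u\geq n$.

In each range, every factor in~\eqref{eq:phi} attached to $\sR$ is $1+O(|t-w|^{-1})$, and every factor attached to $\sT$ is $1+O(|t|^{-1})$. So the factors of the first kind commute with those of the second modulo $O(|t|^{-1}|t-w|^{-1})$. Since $y$ is real, $e^{\pm2\pi\ii ty_1}$ is bounded. Applying~\eqref{eq:phi} to both $\sR$ and $\sT$, we find
\[
 \Phi_{ee'}(t+1)^{-1}D_1S_w(t)\,\Phi_{ee'}(t)=1+\tO\big(|t|^{-1}|t-w|^{-1}\big)\,,
\]
where the logarithms are those of $|t|+n$. The sum of these errors over all $t$ is $\tO(n^{-1})$.

For fixed $n$, the product of $\Phi_{\pm\pm}(t)^{-1}$ with the corresponding canonical solution for $S_w$ tends to $1$ as $\re t\to\pm\infty$. Multiplying the above equalities over all $t$, we therefore obtain
\begin{equation}\label{eq:twofactors}
 \mathbb L_w(u)=\big(\Phi_{++}^{-1}\Phi_{-+}\big)(u+n)\cdot\big(\Phi_{-+}^{-1}\Phi_{--}\big)(u)+\tO(n^{-1})\,.
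\end{equation}

\emph{Step 3: the limit.} Modulo $\tO(n^{-1})$, we have
\[
 \Phi_{\pm+}(u+n)=\psi^R_\pm(u-v)\,e^{2\pi\ii wy_1}w^{-\hbar\Omega_0^{13}}\,,\qquad
 \Phi_{-\pm}(u)=\psi^T_\pm(u)\,w^{-\hbar\Omega_0^{12}}\,.
\]
Put $\mathcal N=e^{2\pi\ii wy_2}w^{-\hbar\Omega_0^{23}}$. The matrix $L^V_{12}$ commutes with $y_1+y_2$ and $\Omega_0^{13}+\Omega_0^{23}$, while $L_{13}$ commutes with $y_2$ and $\Omega_0^{12}+\Omega_0^{23}$. So~\eqref{eq:twofactors} becomes
\[
 \mathbb L_w(u)=\mathcal N\,L^V_{12}(x/x')\,L_{13}(x)\,\mathcal N^{-1}+\tO(n^{-1})\,.
\]
Since $\psi_+^{23}(w)=(1+O(n^{-1}))\mathcal N$ and $\mathcal N^{\pm1}=\tO(1)$, the first formula follows.

For $n\to-\infty$, the points $u$ and $u+n$ come in the opposite order, and the middle range uses $\Phi_{+-}$. The same computation, with $(-w)^{-\hbar\Omega_0^{23}}$ in $\mathcal N$, gives the second formula.
\end{proof}

\subsection{The isomorphism theorem}
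\

\begin{Thm}\label{thm:iso}
Let $y\in A_0$, and let $\sk$ be as in Proposition~\ref{prop:vector}. The assignment $\cL(x)\mapsto\sk^{-1}L^{A_0}(x,y)\,\sk$ defines an isomorphism of superalgebras $\widehat U\to X[[\hbar]]$. It sends $\ell^{(r)}$ to $T^{(r)}+O(\hbar)$.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:factor} and the equality $L_{23}(x')=\psi_+^{23}(v)^{-1}\psi_-^{23}(v)$, we have
\[
 L^V_{12}(x/x')L_{13}(x)L_{23}(x')=\psi_+^{23}(v)^{-1}\,\mathbb L_v(u)\,\psi_-^{23}(v)=L_{23}(x')L_{13}(x)L^V_{12}(x/x')\,.
\]
By Proposition~\ref{prop:vector}, this is the relation~\eqref{eq:RLL} for $\sk^{-1}L\sk$. By~\eqref{eq:local}, the $u^{-r}$-coefficient of $L$ at $u=0$ is $\hbar^rT^{(r)}+O(\hbar^{r+1})$. Together with~\eqref{eq:growth}, this shows that $\sk^{-1}L\sk$ has the form~\eqref{eq:Lshape}, with $\ell^{(r)}=T^{(r)}+O(\hbar)$. We thus get a homomorphism $\widehat U\to X[[\hbar]]$.

Now multiply~\eqref{eq:RLL} by $\sigma^{-2}(x-x')(x-q^{2\kappa}x')$, and substitute $x=e^{2\pi\ii\hbar u}$ and $x'=e^{2\pi\ii\hbar v}$. The coefficient of each monomial in $u,v$ converges $\hbar$-adically. It vanishes in $\widehat U$, because $\widehat U$ has no $\hbar$-torsion. Modulo $\hbar$, the matrices $\cR(x/x')$ and $\cL(x)$ become $R(u-v)$ and $1+\sum_r\ell^{(r)}u^{-r}$.

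So $T^{(r)}\mapsto\ell^{(r)}$ defines a surjection $X\to\widehat U/\hbar\widehat U$, and it is inverse to our homomorphism modulo $\hbar$. Both algebras are complete, separated and without $\hbar$-torsion. Hence our homomorphism is an isomorphism.
\end{proof}

\section{Explicit Gauss decomposition}\label{sec:gauss}

In this section, we express the connection matrix of an arbitrary alcove through $\sF$, $\sH$, $\sE$.

\subsection{The limit of large twist}
\

Let $\cD=\{y\in\fh\,|\,\im\beta(y)<0\text{ for all positive }\beta\in\Delta_V\}$. A \emph{ray} is a path $y=y_0-\ii s\xi$ with $s\to+\infty$, where $y_0,\xi$ are real and $\beta(\xi)>0$ for all $\beta>0$.

On $\cD$, the operator $\Theta_h$ is a convergent power series in the variables $z^{-\alpha}$ with $\alpha$ simple. Its constant term is $\hbar J^\infty(h)$, where $J^\infty(h)=J(h)-\frac14\sum_{\alpha>0}\alpha(h)\sC_\alpha$. By flatness, the elements $J^\infty(h)$ commute with each other. As $\hbar$ is formal, there are no resonances. So the Frobenius method gives a unique solution of~\eqref{eq:casimir} on $\cD$ of the form
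\[
 \Psi(y)=\Xi(y)\,e^{2\pi\ii\hbar J^\infty(y)}\,,
\]
where $\Xi$ is a convergent power series in the same variables with constant term $1$. Let $\Psi^V$ be its image in the vector representation. By Proposition~\ref{prop:horizontal}, the matrix
\[
 L^A_\infty(x)=(\Psi^V\otimes\Psi)^{-1}\,L^A(x,y)\,(\Psi^V\otimes\Psi)
\]
does not depend on $y\in\cT_A\cap\cD$. Define the diagonal matrices
\[
 g^+(u)=\lim_{n\to\infty}n^{\hbar\Omega_0}\,\sH(u+n)\cdots\sH(u+1)\,,\qquad
 g^-(u)=\lim_{n\to\infty}\sH(u-1)\cdots\sH(u-n)\,n^{-\hbar\Omega_0}\,.
\]

\begin{Thm}\label{thm:gauss}
There are a unique upper unipotent matrix $\cE^A$ and a unique lower unipotent matrix $\cF^A$ in $1+\hbar\cP_A$ such that $\sE^{-1}g^-\cE^A$ and $\cF^Ag^+\sF^{-1}$ are holomorphic at $u=0$. We have
\begin{equation}\label{eq:gauss}
 L^A_\infty(x)=\cF^A(x)\cdot g^+(u)\sH(u)g^-(u)\cdot\cE^A(x)\,.
\end{equation}
\end{Thm}

\begin{proof}
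Suppose that $Z\equiv1\bmod\hbar$ is meromorphic at $u=0$, and that $ZU$ is holomorphic there for a matrix $U\in1+\hbar\cP_A$. In each order in $\hbar$, the principal part of $U$ is then determined by the lower orders. So $U$ is given by a universal recursion, which is polynomial in the Laurent coefficients of $Z$. If $Z$ is triangular with holomorphic diagonal, the recursion produces a unipotent solution $U$. Applying this to $Z=\sE^{-1}g^-$ and $Z=\sF(g^+)^{-1}$ gives $\cE^A$ and $(\cF^A)^{-1}$. It remains to prove~\eqref{eq:gauss}.

\emph{Step 1: diagonalization.} Let $y\in\cD$. We look for a matrix $\chi$ with $[\chi]_0=1$ and a diagonal matrix $\Lambda$, both congruent to $1$ modulo $\hbar$, such that
\begin{equation}\label{eq:diag}
 \chi^\sharp(u)\Lambda(u)=\sT(u)\chi(u)\,,\qquad\text{where}\quad\chi^\sharp(u)=D^{-1}\chi(u+1)D\,.
\end{equation}
The diagonal part of~\eqref{eq:diag} reads $\Lambda=[\sT\chi]_0$. In each order in $\hbar$, the $\beta$-component reads $z^{-\beta}f(u+1)-f(u)=\eta(u)$. Here $f$ is the coefficient of $[\chi]_\beta$, and $\eta$ is a polynomial in the coefficients of $\sT$ and the lower orders of $\chi,\chi^\sharp,\Lambda$. We take
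\[
 f(u)=-\sum_{n\geq0}z^{-n\beta}\eta(u+n)\quad\text{for }\beta>0\,,\qquad
 f(u)=\sum_{n\geq1}z^{n\beta}\eta(u-n)\quad\text{for }\beta<0\,.
\]
These series converge geometrically. By induction, each coefficient of $\chi-1$, $\chi^\sharp-1$ and $\Lambda-1$ has poles of bounded order, only at integers. It is $O(u^{-1})$ at any fixed positive distance from $\BZ$. Moreover, $\Lambda=1-\hbar\Omega_0u^{-1}+O(u^{-2})$ there, and $\Lambda$ commutes with $\Omega_0$ because its entries have weight zero.

Along a ray, the same formulas show that $\chi$, $\chi^\sharp$ and $\Lambda$ converge with errors $O(e^{-cs}u^{-1})$ for some $c>0$. For $\Lambda$, the error is $O(e^{-cs}u^{-2})$. The limit of $\chi$ is upper unipotent, and the limit of $\chi^\sharp$ is lower unipotent. By~\eqref{eq:diag}, the three limits are $\sE^{-1}$, $\sF$ and $\sH$.

\emph{Step 2: Gauss decomposition for finite $y$.} Put
\[
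 G_+(u)=\lim_{n\to\infty}\Lambda(u)^{-1}\cdots\Lambda(u+n)^{-1}n^{-\hbar\Omega_0}\,,\qquad
 G_-(u)=\lim_{n\to\infty}\Lambda(u-1)\cdots\Lambda(u-n)\,n^{-\hbar\Omega_0}\,.
\]
Then $G_\pm(u+1)=\Lambda(u)G_\pm(u)$. On the half-planes $\pm\re u\geq c'$, away from $\BZ$, we have $G_\pm=(1+O(u^{-1}))(\pm u)^{-\hbar\Omega_0}$. By~\eqref{eq:diag}, both $\chi\,x^yG_\pm$ solve~\eqref{eq:intro}. Hence for $y\in\cT_A\cap\cD$ we can write
\[
 \psi_\pm=\chi\,x^yG_\pm U_\pm
\]
with periodic matrices $U_\pm$. On the same half-planes, $x^yU_\pm x^{-y}=1+\tO(u^{-1})$.

Letting $\re u\to\pm\infty$ and using periodicity, we see that $U_+$ is lower unipotent and $U_-$ is upper unipotent. By Lemma~\ref{lem:liouville}, $U_\pm\in1+\hbar\cP_A$. Thus
\begin{equation}\label{eq:finitegauss}
 L^A(x,y)=U_+^{-1}\cdot G_+(u+1)^{-1}\Lambda(u)G_-(u)\cdot U_-\,.
\end{equation}
Since $\psi_-$ and $\sfp$ are holomorphic at $u=0$, the matrices $U_-$ and $U_+$ are given by the universal recursion applied to
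\[
 Z_-=x^{-y}\chi\,x^y\,G_-(u)\,,\qquad Z_+=x^{-y}\chi^\sharp\,x^y\,G_+(u+1)\,.
\]

\emph{Step 3: the limit.} Consider a ray with $y_0\in A$. On the circle $|u|=\frac12$, the matrices $\chi$, $\chi^\sharp$, $G_-(u)$, $G_+(u+1)$ converge exponentially fast to $\sE^{-1}$, $\sF$, $g^-$, $(g^+)^{-1}$. The Taylor coefficients of $x^{\pm y}$ at $u=0$ are polynomial in $y$. So, up to exponentially small errors, the Laurent coefficients of $Z_-$ and $Z_+$ are those of
\[
 x^{-y}\sE^{-1}x^yg^-\qquad\text{and}\qquad x^{-y}\sF\,x^y(g^+)^{-1}\,.
\]
Let $\cE(y)$ and $\cF(y)^{-1}$ be the results of the recursion for these two matrices. Their coefficients are polynomial in $y$. At $y=0$, we have $\cE(0)=\cE^A$ and $\cF(0)=\cF^A$.

Let $\Pi(y)$ be the conjugate of $\cF(y)\,g^+\sH g^-\,\cE(y)$ by $e^{-2\pi\ii\hbar J^\infty(y)}$, acting in both tensor factors. Its coefficients are also polynomial in $y$. By~\eqref{eq:finitegauss}, the difference $L^A_\infty-\Pi(y)$ tends to zero along the ray. Being polynomial in $s$, it vanishes identically, and in particular at $s=0$. Hence $\Pi(y_0)=L^A_\infty$ for all $y_0\in A$, so $\Pi$ is constant. Evaluating it at $y=0$ gives~\eqref{eq:gauss}.
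\end{proof}

\begin{Rem}
The entry $\cE^A_{i,i+1}$ has the same principal part at $u=0$ as $(g^-_i)^{-1}\sE_{i,i+1}\,g^-_{i+1}$. Likewise, $\cF^A_{i+1,i}$ has the same principal part as $g^+_{i+1}\sF_{i+1,i}(g^+_i)^{-1}$. For $A=A_0$, this expresses the currents of the quantum loop superalgebra through the Drinfeld currents of~\cite{ft}.
\end{Rem}

\subsection{Numerical values of $\hbar$}
\

\begin{Cor}\label{cor:numerical}
Let $M$ be a finite-dimensional $X$-module on which $T(u)$ is rational. For all $\hbar\in\BC$ outside a discrete set, a diagonal conjugate of~\eqref{eq:gauss} with $A=A_0$ makes $M$ a module over the extended RTT quantum loop superalgebra with $q=e^{\pi\ii\hbar}$. The two algebras have the same image in $\End M$.
\end{Cor}

\begin{proof}
Let $\Sigma$ be the finite set of poles of the Gauss factors of $T(u)$ and their inverses. Assume that $\hbar\neq0$ and that no two points of $\hbar\Sigma$ differ by a nonzero integer. The products $g^\pm$ converge, and they are holomorphic and invertible near $\hbar\Sigma$. The matrix $g^+\sH g^-$ is periodic with finite limits at $x=0,\infty$, so it is rational in $x$.

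Define the entries of $\cE$ and $\cF$ by induction on their distance from the diagonal. They are the rational functions of $x$ that make $\sE^{-1}g^-\cE$ and $\cF g^+\sF^{-1}$ holomorphic on $\hbar\Sigma$, have no poles outside $e^{2\pi\ii\hbar\Sigma}$, and satisfy $\cE(\infty)=1=\cF(0)$. They are sums of residues at the points of $\hbar\Sigma$, hence meromorphic in $\hbar$. For small $\hbar$, they are Cauchy integrals over $|u|=\frac14$. So their Taylor series in $\hbar$ are those of Theorem~\ref{thm:gauss}.

The matrix $L^{A_0}_\infty$ is conjugate to $L^{A_0}(x,y)$. By Theorem~\ref{thm:iso}, it satisfies~\eqref{eq:RLL} after conjugation by a diagonal matrix $\sk$. The ratios of the products $\sk_i\sk_{i'}$ can be read off from the case $M=V$, so we may take $\sk$ meromorphic in $\hbar$. The relation~\eqref{eq:RLL} and the conditions at $x=0,\infty$ now follow by analytic continuation.

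The entries of the matrices $\ell^{(r)}$ are meromorphic in $\hbar$ and lie in the image of $X$. At $\hbar=0$ they are the entries of $T^{(r)}$. So finitely many monomials in them form a basis of this image at $\hbar=0$, and hence for all $\hbar$ outside a discrete set.
\end{proof}

\section{Monodromy of the Casimir connection}\label{sec:monodromy}

In this section, we prove Theorem~B and then examine the odd walls.

\subsection{Wall crossing}
\

Let $A,A'$ be adjacent alcoves, and let $y_*$ be an interior point of their common facet. Let $a$ be a real affine function that vanishes on this facet and is positive on $A$. One can pass from $\cT_A$ to $\cT_{A'}$ through either of the two \emph{half-walls}, on which $\re y$ lies in the facet and $\pm\im a(y)>0$.

For a matrix $M(x)$, put $\wt M=x^{y_*}Mx^{-y_*}$. If $M\in\cP_A$, then $0\leq\beta(y_*)-n_\beta\leq1$ implies that $\wt M$ has limits at $x=0$ and $x=\infty$. The component $[\wt M(0)]_\beta$ vanishes unless $\beta(y_*)=n_\beta$, and then $\beta$ is a positive multiple of the linear part of $a$. Likewise, $\wt M(\infty)$ only involves its negative multiples. For $M\in\cP_{A'}$, the roles of $0$ and $\infty$ are exchanged.

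By~\eqref{eq:growth}, we can thus define the \emph{reflections} $\sfs^\pm(L)$ of $L=L^A$ by
\begin{equation}\label{eq:reflections}
\begin{split}
 \wt{\sfs^-(L)}&=q^{-\Omega_0}\,\wt L(\infty)^{-1}\,\wt L(x)\,\wt L(0)^{-1}\,q^{\Omega_0}\,,\\
 \wt{\sfs^+(L)}&=q^{\Omega_0}\,\wt L(0)^{-1}\,\wt L(x)\,\wt L(\infty)^{-1}\,q^{-\Omega_0}\,.
\end{split}
\end{equation}
As $q^{\Omega_0}$ is the diagonal part of $\wt L(0)$, these are purely algebraic operations on $L$.

\begin{Thm}\label{thm:wall}
Continue $L^A$ as a horizontal section to $\cT_{A'}$ through the half-wall $\pm\im a>0$. Then $L^{A'}=\sfs^\pm(L^A)$.
\end{Thm}

\begin{proof}
We start with the lower sign. Reorder the basis of $V$ so that the positive multiples of the linear part of $a$ in $\Delta_V$ are positive. This changes neither $L^A$, $L^{A'}$ nor the connection. We apply Section~\ref{sec:gauss} to the new order. The half-wall is convex and meets $\cD$, and $\Psi$ is holomorphic on all of $\cD$. So it suffices to prove that $L^{A'}_\infty=\sfs^-(L^A_\infty)$.

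By Theorem~\ref{thm:gauss},
\[
 L^{A'}_\infty=W'L^A_\infty W\,,\qquad\text{where}\quad W=(\cE^A)^{-1}\cE^{A'}\,,\quad W'=\cF^{A'}(\cF^A)^{-1}\,.
\]
The equality $W=(\sE^{-1}g^-\cE^A)^{-1}(\sE^{-1}g^-\cE^{A'})$ shows that $W$ has no pole at $x=1$. So $W$ is a Laurent polynomial in $x$. Since $\wt W$ is bounded at $x=0$ and $x=\infty$, it is a constant upper unipotent matrix. In the same way, $\wt W'$ is a constant lower unipotent matrix.

Write $L=L^A_\infty$ and $L'=L^{A'}_\infty$. Passing to the limits, we get
\[
 (\wt W')^{-1}\wt L'(0)=\wt L(0)\,\wt W\,,\qquad \wt L'(\infty)\,\wt W^{-1}=\wt W'\,\wt L(\infty)\,.
\]
In each equality, one side is lower-triangular and the other is upper-triangular. So both sides of the first equal $q^{\Omega_0}$, and both sides of the second equal $q^{-\Omega_0}$. This gives $\wt W=\wt L(0)^{-1}q^{\Omega_0}$ and $\wt W'=q^{-\Omega_0}\wt L(\infty)^{-1}$, as required.

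We have also shown that $\wt L'(0)=\wt W'q^{\Omega_0}$ and $\wt L'(\infty)=q^{-\Omega_0}\wt W$. Hence $L=\sfs^+(L')$. Exchanging $A$ and $A'$, we obtain the statement for the upper sign.
\end{proof}

\subsection{The monodromy theorem}
\

Fix $y_0\in A_0$ and put $L=L^{A_0}(x,y_0)$. By Theorem~\ref{thm:iso}, a diagonal conjugate of $L$ is the generator matrix of $\widehat U\simeq X[[\hbar]]$.

An element of $\pi_1(\fh^{\mathrm{reg}}/\Gamma)$ is represented by a path $\gamma$ from $y_0$ to $y_0+\lambda$ with $\lambda\in\Gamma$. The complement of the tubes and the half-walls in $\fh^{\mathrm{reg}}$ has real codimension two. So we may assume that $\gamma$ passes from tube to tube through half-walls. Let $\sfs_\gamma(L)$ be the result of applying the corresponding reflections~\eqref{eq:reflections} to $L$ in turn, and then conjugating by $x^\lambda$. Let $d_\gamma$ be the diagonal matrix by which~\eqref{eq:PsiV} is multiplied along $\gamma$.

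\begin{Thm}\label{thm:monodromy}
The monodromy $g_\gamma$ of the trigonometric Casimir connection along $\gamma$ is the unique element of $Y[[\hbar]]$ with counit $1$ that is invertible and satisfies
\begin{equation}\label{eq:monodromy}
 g_\gamma^{-1}\,L\,g_\gamma=d_\gamma\,\sfs_\gamma(L)\,d_\gamma^{-1}\,.
\end{equation}
\end{Thm}

\begin{proof}
The parallel transport $g_\gamma$ lies in $Y[[\hbar]]$ and has counit $1$, since $\Theta_h\in\hbar Y$ has counit $0$. By Proposition~\ref{prop:horizontal}, the continuation of $L$ along $\gamma$ is its conjugate by $d_\gamma\otimes g_\gamma$. The reflections commute with such conjugations. Applying Theorem~\ref{thm:wall} at each crossing, and then~\eqref{eq:translation}, we obtain
\[
 L=(d_\gamma\otimes g_\gamma)\,\sfs_\gamma(L)\,(d_\gamma\otimes g_\gamma)^{-1}\,.
\]
This is~\eqref{eq:monodromy}. The ratio of two solutions of~\eqref{eq:monodromy} commutes with all entries of $L$. By Theorem~\ref{thm:iso}, it is central in $X[[\hbar]]$. By (F2) it is a scalar, and the counit shows that this scalar is $1$.
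\end{proof}

\subsection{Odd walls}
\

Up to translating by $\Gamma$ and reordering the basis, every facet that lies on the wall of an isotropic root is the facet $\alpha=0$ of $A_0$, where $\alpha=\epsilon_i-\epsilon_j$ with $j=i+1\leq\sr$ and $p_i=-p_j$. Crossing it exchanges $v_i$ and $v_j$, and thus changes the parity sequence by an odd reflection. Let $l^+_{kl}$ and $l^-_{kl}$ be the entries of $L(0)$ and $L(\infty)$. Put $K=l^+_{ii}l^-_{jj}=q^{h_\alpha}$, where $h_\alpha\in\fh$ corresponds to $\alpha$ under the invariant form.

\begin{Prop}\label{prop:odd}
The monodromy along the clockwise loop around this facet is
\[
 g=K^{-1}+\frac{p_j}{q-q^{-1}}\;l^+_{ij}\,l^-_{ji}\,.
\]
\end{Prop}

\begin{proof}
Write $l^+=l^+_{ij}$ and $l^-=l^-_{ji}$. These elements have weights $-\alpha$ and $\alpha$, so they commute with $K$. Take the matrix coefficient of~\eqref{eq:RLL} from $v_j\otimes v_i$ to $v_i\otimes v_j$, at $x=0$ and $x'=\infty$. It reads
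\begin{equation}\label{eq:anticomm}
 l^+l^-+l^-l^+=\sigma p_j(K-K^{-1})\,.
\end{equation}

The residue of~\eqref{eq:casimir} along the wall is $-\hbar\sC_\alpha/2$. So $g$ is conjugate to $q^{\sC_\alpha}$ by an element of weight zero. As $\alpha$ is isotropic, $\sC_\alpha^2=h_\alpha^2$. Hence
\begin{equation}\label{eq:quadratic}
 (g-K)(g-K^{-1})=0\,.
\end{equation}

The loop consists of two crossings of type $\sfs^-$. By~\eqref{eq:reflections}, their composition sends $\wt L(0)$ and $\wt L(\infty)$ to their conjugates by $q^{-2\Omega_0}$. The matrix $d_\gamma=q^{\sC_\alpha}$ acts on $v_i$ by $q^{p_j}$ and on $v_j$ by $q^{p_i}$. Thus the $(i,j)$ and $(j,i)$ entries of~\eqref{eq:monodromy} give
\[
 g\,l^\pm=K^{\pm2}\,l^\pm g\,.
\]
Multiply~\eqref{eq:quadratic} on the right by $l^\pm(g-K^{\mp1})$, and move $g$ to the right. We get
\[
 l^\pm(g-K^{\mp1})\,(K^{\pm3}-K)(K^{\pm3}-K^{-1})=0\,.
\]
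By (F3), the last two factors are not zero divisors. So $l^\pm g=K^{\mp1}l^\pm$, and therefore $g\,l^\pm=K^{\pm1}l^\pm$.

Multiplying~\eqref{eq:anticomm} on the left by $g-K^{-1}$, we now obtain
\[
 (K-K^{-1})\,l^+l^-=\sigma p_j(K-K^{-1})(g-K^{-1})\,.
\]
Cancelling $K-K^{-1}$ completes the proof.
\end{proof}

\begin{Rem}\label{rem:yamane}
(a) For the facet above with $i>1$, the matrix $\sfs^-(L)(0)$ has the entries
\[
 -\,l^-_{ji}\,(l^+_{ii})^2\quad\text{in position }(j,i)\,,\qquad
 l^+_{i-1,j}-l^+_{i-1,i}\,(l^+_{ii})^{-1}\,l^+_{ij}\quad\text{in position }(i-1,j)\,.
\]
These positions correspond to the new simple roots $-\alpha$ and $\epsilon_{i-1}-\epsilon_j$. The first entry is a generator of the opposite sign times a Cartan element. The second is a $q$-bracket of two adjacent generators up to Cartan factors, since~\eqref{eq:RLL} expresses $l^+_{i-1,j}$ through their commutator. This is the shape of the formulas in~\cite{y}.

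\medskip
\noindent
(b) By Theorems~\ref{thm:iso} and~\ref{thm:wall}, each reflection induces, after diagonal conjugations, an isomorphism between the algebras $\widehat U$ of the two parity sequences. Since the connection is flat, the reflections satisfy the braid relations of the affine Weyl groupoid.
\end{Rem}

\end{document}
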